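# Optimal gradient estimates for the perfect conductivity problem with arbitrary Lipschitz inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the electric field between two closely spaced perfect conductors, assuming only that their boundaries are Lipschitz. The estimate holds in every dimension and for every $p$-Laplacian, with no convexity assumption and no condition on the shape of the gap. For the Laplacian it is attained for every such pair of conductors. For all $p$, a uniform applied field produces the maximal concentration whenever a hyperplane separates the conductors. For $C^1$ conductors of arbitrary shape we also identify the leading term.

## 1. Introduction

### 1.1. The problem

Fix $n\ge2$, $1<p<\infty$, a bounded Lipschitz domain $D\subset\mathbb R^n$, and constants $L\ge 1$, $r_0\in(0,1)$. Two domains $D_1,D_2\subset D$ with disjoint closures form an *admissible pair* if:

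- $\operatorname{dist}(D_i,\partial D)\ge4r_0$, and $\Omega=D\setminus\overline{D_1\cup D_2}$ is connected;
- for every $z\in\partial D_i$, the set $D_i\cap B(z,r_0)$ is, after a rotation, the part of $B(z,r_0)$ below an $L$-Lipschitz graph.

Put $\varepsilon=\operatorname{dist}(D_1,D_2)$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $n,p,D,L,r_0$.

Let $X$ be the space of $f\in W^{1,p}(D)$ that are constant on each $D_i$. Write
$$X_0=X\cap W_0^{1,p}(D),\qquad [f]=f|_{D_1}-f|_{D_2},\qquad A(\xi)=|\xi|^{p-2}\xi .$$
Given $\varphi\in W^{1,p}(D)\cap C(\overline D)$, let $u$ minimize $\int_D|\nabla f|^p$ among $f\in X$ with $f=\varphi$ on $\partial D$. Thus
$$\int_D A(\nabla u)\cdot\nabla\zeta=0\qquad(\zeta\in X_0).\tag{1}$$
This is the perfect conductivity problem: $u$ is $p$-harmonic in $\Omega$, equals a constant $U_i$ on $D_i$, and has zero flux through each $\partial D_i$. Set
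$$t=U_1-U_2,\qquad M=\operatorname{osc}_{\partial D}\varphi .$$

Let $u_0$ be the minimizer under the additional constraint $[f]=0$, and let $U_0$ be its value on the inclusions. Its flux $\mathcal F$ through $\partial D_1$ is defined by
$$\int_D A(\nabla u_0)\cdot\nabla\zeta=-\mathcal F\,[\zeta]\qquad(\zeta\in X_0).\tag{2}$$
This is a version of the blow-up factor of Gorb and Novikov [GN]. By truncation, $u$ and $u_0$ take values in $[\min_{\partial D}\varphi,\max_{\partial D}\varphi]$.

### 1.2. Previous results

For $p=2$ and smooth strictly convex inclusions, the blow-up rate of $\nabla u$ is $\varepsilon^{-1/2}$, $|\varepsilon\log\varepsilon|^{-1}$ and $\varepsilon^{-1}$ for $n=2$, $n=3$ and $n\ge4$ respectively [AKL, Y, BLY].

Chen, Li and Xu [CLX] treated $p=2$ and $C^{1,\alpha}$ inclusions whose boundary graphs satisfy $|\nabla h_i|\asymp|x'|^\alpha$. Up to a bounded additive term, their main estimate is
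$$|\nabla u(x)|\le \frac{C\rho(\varepsilon)\|\varphi\|_{C^{1,\alpha}}}{\varepsilon+|x'|^{1+\alpha}},\qquad \rho(\varepsilon)=\begin{cases}\varepsilon^{\alpha/(1+\alpha)},&n=2,\\ 1,&n\ge3.\end{cases}\tag{3}$$
Their lower bound assumes that a blow-up factor does not vanish. They also proved that there is no blow-up when the contact set is flat, convex and of positive area. Hao and Zhao [HZ] obtained asymptotics for $C^{1,\alpha}$ inclusions.

For general $p$ and smooth inclusions, rates were found in [GN, CS] and asymptotics by Dong, Yang and Zhu [DYZ]. The strongest extension of [CLX] that I know is due to Dong and Xu [DX]. It covers all $p$ and $C^{1,\alpha}$ inclusions whose gap either has width comparable to $\varepsilon+|x'|^{1+\alpha}$, or is flat over a convex set and opens quadratically.

Below $C^{1,\alpha}$, the only sharp result for this problem that I know is that of Kang and Yun [KY], for $n=p=2$ and two exact wedges (a bow-tie). The Lipschitz case is raised in [CLX, Remark 1.3]. See [DY] for a recent survey.

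### 1.3. New results

Put $d_i(x)=\operatorname{dist}(x,D_i)$, and define
$$d=\min(d_1,d_2),\qquad \delta=d_1+d_2,\qquad K=\int_\Omega\delta^{-p}\,dx,\qquad \Theta=K^{-1/(p-1)} .$$
The function $\delta$ is the local width of the gap.

Let $g_i$ be the potential of the $i$-th inclusion alone. It is $p$-harmonic in $D\setminus\overline{D_i}$, equals $0$ on $D_i$, and equals $1$ outside $D$. For $x\in\Omega$ choose $i$ with $d_i(x)=d(x)$, and put
$$\gamma(x)=\sup_{B(x,\delta(x))}g_i,\qquad S(x)=\frac{g_i(x)}{\gamma(x)}\in(0,1].$$
Let $w$ be $p$-harmonic in $\Omega$, with $w=0$ on $D_1\cup D_2$ and $w=1$ on $\partial D$. Then $0<w\le\min(g_1,g_2)$ in $\Omega$. We work in $\Omega'=\{x\in\Omega:d(x)<r_0\}$, since standard estimates apply elsewhere.

**Theorem 1 (upper bound).** *For every admissible pair and every $x\in\Omega'$,*
$$|\nabla u(x)|\le C\,\frac{|t|\,S(x)+M\,w(x)}{d(x)},\qquad |t|\le CM\Theta .\tag{4}$$

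**Theorem 2 (optimality).** *There is $\theta=\theta(n,p,D,L,r_0)>0$ such that the following hold for every admissible pair, with*
$$\mathcal L=\{x\in\Omega:\ \delta(x)\le\theta,\ d(x)\le\theta\delta(x)\}.$$

**(a)** *If $x\in\mathcal L$ and $M\gamma(x)\le\theta|t|$, then $|\nabla u(x)|\asymp|t|S(x)/d(x)$.*

**(b)** *Normalize $M=1$ and put $\tau=|t|/\Theta$. Then $t\mathcal F\ge0$ and*
$$c\min(\tau,\tau^{p-1})\le|\mathcal F|\le C\max(\tau,\tau^{p-1}).$$

**(c)** *Let $\ell$ be affine, with $|\nabla\ell|=1$, $\ell>0$ on $D_1$ and $\ell<0$ on $D_2$. Then $\varphi=\ell$ gives $t\asymp\Theta$. This applies to every admissible pair of convex inclusions.*

**(d)** *If $p=2$, then, with suprema taken over $\|\varphi\|_{C^2(\mathbb R^n)}\le1$,*
$$\sup_\varphi|t|\asymp\Theta,\qquad \sup_\varphi|\nabla u(x)|\asymp\frac{\Theta S(x)+w(x)}{d(x)}\quad\text{for every }x\in\mathcal L .$$

Where the condition $M\gamma\le\theta|t|$ in (a) fails, Theorem 1 gives $|\nabla u|\le CMg_i/d$. This is the bound for a single isolated inclusion.

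Call an admissible pair $C^{1,\omega}$ if its unit normals have a given concave modulus of continuity $\omega$. Let $\nu(x)$ be the outer normal of $D_2$ at a point nearest to $x$.

**Theorem 3 ($C^1$ inclusions).** *Fix $\omega$ and $q>0$, and allow constants to depend on them. The following hold uniformly over all $C^{1,\omega}$ pairs and all $\varphi$.*

**(a)** *If $\int_0^1\omega(s)\,ds/s<\infty$, then*
$$|\nabla u|\le CM\Big(\frac{\Theta}{\delta}+\delta^q\Big)\quad\text{in }\Omega' .$$
*For $\varepsilon<r_0$ we also have $|t|/\varepsilon\le\|\nabla u\|_{L^\infty(\Omega')}\le CM\Theta/\varepsilon$.*

**(b)** *For any $\omega$, as $\delta(x)\to0$,*
$$\nabla u(x)=\frac{t}{\delta(x)}\,\nu(x)+o(1)\Big(\frac{|t|}{\delta(x)}+M\delta(x)^q\Big).$$
*This holds uniformly on $\{d\ge\sigma\delta\}$ for each $\sigma>0$, and on all of $\Omega$ if $\omega(s)=Cs^\alpha$.*

**(c)** *For any $\omega$, as $K\to\infty$,*
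$$K|t|^{p-2}t=\mathcal F+o(1)M^{p-1}.$$

### 1.4. Consequences

**Arbitrary gap profiles.** Let the inclusions be $C^{1,\mathrm{Dini}}$. Suppose the gap lies between two graphs over $\{|x'|<R\}$ and has vertical width comparable to $\varepsilon+H(x')$, where $H\ge0$ is fixed. Suppose $\delta$ is bounded below elsewhere. Then
$$K\asymp\int_{|x'|<R}(\varepsilon+H)^{1-p}\,dx',\qquad \frac\Theta\varepsilon\asymp\Big(\int_{|x'|<R}\Big(\frac{\varepsilon}{\varepsilon+H}\Big)^{p-1}dx'\Big)^{-1/(p-1)} .$$
The case $H\asymp|x'|^{1+\alpha}$ gives (3) and the rates of [DX]. Theorem 2(d) shows that the rate in (3) is optimal for every geometry considered in [CLX], with no hypothesis on a blow-up factor.

Dominated convergence also gives a criterion. In the settings of Theorem 2(c) and (d), *the field stays bounded as $\varepsilon\to0$, uniformly over normalized data, if and only if the contact set $\{H=0\}$ has positive measure.* This set need not be convex or have interior points.

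**Bow-ties in every dimension.** Let $p=2$. Suppose two convex inclusions coincide near their tips with opposite coaxial circular cones of half-angle less than $\pi/2$, with vertices $\varepsilon$ apart. Then $\Theta\asymp|\log\varepsilon|^{-1}$ for $n=2$, and $\Theta\asymp1$ for $n\ge3$.

Let $V$ be the vertex of $D_1$. Let $\lambda(\lambda+n-2)$, with $\lambda>0$, be the first Dirichlet eigenvalue of the spherical cap outside its cone. The boundary Harnack principle gives $g_1\asymp d_1|x-V|^{\lambda-1}$ near $V$. For $\varphi=\ell$ and small $\varepsilon$, Theorem 2(a) and (c) give
$$|\nabla u(x)|\asymp\Theta\,\varepsilon^{-\lambda}|x-V|^{\lambda-1}\qquad(x\in\Omega,\ |x-V|\le\theta\varepsilon).$$
For $n=2$ this is the rate of [KY].

**Scope.** For $p\ne2$ and inclusions not separated by a hyperplane, I do not prove that some datum attains $|t|\asymp M\Theta$. Theorem 2(b) characterizes the data that do. Theorem 3 gives no rates for the $o(1)$ terms.

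## 2. Preliminaries

We use the following known facts. Here $z\in\partial D_i$ and $0<r\le r_0$.

**(G) Lipschitz geometry.** The ball $B(z,r)$ contains a ball of radius $cr$ lying in $D_i$, and a point $a_r(z)$ with $d_i(a_r(z))\ge cr$. For $r\le c$, two points of $B(z,r)\cap\{d_i\ge\sigma r\}$ can be joined within $B(z,Cr)\cap\{d_i\ge c\sigma r\}$.

The set $D\setminus\overline{D_i}$ is connected. Two of its points at distance at least $s$ from its boundary can be joined in it by a path at distance at least $c(s)$ from the boundary (see [ARRV, §5]). These paths give Harnack chains whose lengths are bounded in terms of $\sigma$ or $s$.

**(I) Interior theory.** We use the comparison principle, Harnack's inequality, and the weak Harnack inequality for supersolutions [HKM]. We also use the interior $C^{1,\alpha}$ estimate for $p$-harmonic functions, which gives $|\nabla f(x)|\le Cs^{-1}\sup_{B(x,s)}|f|$.

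**(H) Boundary decay** [HKM]. There is $\beta>0$ such that every continuous $p$-subsolution $f\ge0$ in $B(z,r)$ that vanishes on $D_i$ satisfies, for $s\le r$,
$$\sup_{B(z,s)}f\le C(s/r)^\beta\sup_{B(z,r)}f,\qquad \int_{B(z,r/2)}|\nabla f|^p\le Cr^{n-p}\sup_{B(z,r)}f^p .$$
The same holds at $\partial D$. A nonnegative subsolution remains a subsolution when extended by zero across a boundary on which it vanishes continuously.

**(B) Boundary Harnack principle** (Lewis–Nyström [LN1, LN2]; classical for $p=2$). There is $\kappa\in(0,1/2)$ with the following property. Let $f,h$ be positive and $p$-harmonic in $B(z,r)\setminus\overline{D_i}$, and vanish continuously on $\partial D_i\cap B(z,r)$. Then for $x,y\in B(z,\kappa r)\setminus\overline{D_i}$,
$$\frac{f(x)}{h(x)}\le C\frac{f(y)}{h(y)},\qquad f(x)\le Cf(a_{\kappa r}(z)),\qquad |\nabla f(x)|\ge c\frac{f(x)}{d_i(x)} .$$

By (H), $g_i\ge w\ge1/2$ near $\partial D$. Harnack's inequality gives $w\ge c$ within distance $3r_0$ of $\partial D$, and $g_i\ge c(s)$ on $\{d_i\ge s\}$.

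Put $\gamma_i(z,r)=\sup_{B(z,r)}g_i$. The last bound for large $r$, and (B) with (G) for small $r$, show that for all $r>0$
$$\gamma_i(z,2r)\le C\gamma_i(z,r),\qquad g_i(y)\ge c(\sigma)\gamma_i(z,r)\quad\text{if }|y-z|\le r,\ d_i(y)\ge\sigma r.\tag{5}$$
If $z\in\partial D_i$ and $|x-z|=d(x)$, then $B(z,\delta(x)/2)\subset B(x,\delta(x))\subset B(z,2\delta(x))$. Hence
$$\gamma(x)\asymp\gamma_i(z,\delta(x)).\tag{6}$$

Fix a smooth connected domain $D'\Subset D$ containing $\{x\in D:\operatorname{dist}(x,\partial D)\ge r_0\}$. Fix $\chi\in C_c^\infty(D')$ with $0\le\chi\le1$ and $\chi=1$ on that set. Put
$$\mathcal C=\{x\in D:\operatorname{dist}(x,\partial D)<2r_0\},\qquad \psi=d_2/\delta .$$
Then $\psi=1$ on $D_1$, $\psi=0$ on $D_2$, and $\nabla\psi=(d_1\nabla d_2-d_2\nabla d_1)/\delta^2$. So $\chi\psi$ and $\chi(1-\psi)$ belong to $X_0$, and their gradients are bounded by $C/\delta$.

**Lemma 4.** *For $f\in X$ and $i=1,2$,*
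$$\int_{\Omega\cap D'}\frac{\big|f-f|_{D_i}\big|^p}{d_i^p}\le C\int_{D'}|\nabla f|^p,\qquad |[f]|^pK\le C\int_{D'}|\nabla f|^p .\tag{7}$$

*Proof.* Near $\partial D_i$, apply the one-dimensional Hardy inequality on vertical lines in boundedly many Lipschitz charts. Away from $\partial D_i$, apply Poincaré's inequality in $D'$, using that $f-f|_{D_i}$ vanishes on a ball of radius $c$. This proves the first inequality.

For the second, observe that
$$\frac{|[f]|}{\delta}\le\frac{\big|f-f|_{D_1}\big|}{d_1}+\frac{\big|f-f|_{D_2}\big|}{d_2}.$$
Also $K\le C\int_{\Omega\cap D'}\delta^{-p}$, because $\delta\asymp1$ on $\mathcal C$ and $|\mathcal C\cap D'|\ge c$. ∎

**Lemma 5.** *For $f\in\{u,u_0\}$ and every bounded interval $J$,*
$$\int_{D'\cap\{f\in J\}}|\nabla f|^p\le C|J|M^{p-1}.\tag{8}$$

*Proof.* Put $T_J(s)=|J\cap(-\infty,s)|$. Fix $0\le\chi_1\in C_c^\infty(D)$ equal to $1$ on $D'$. Test (1) or (2) with $\chi_1T_J(f)$, noting that $[\chi_1T_J(u_0)]=0$. This gives
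$$\int_{\{f\in J\}}\chi_1|\nabla f|^p=-\int T_J(f)\,A(\nabla f)\cdot\nabla\chi_1 .$$
By (I), $|\nabla f|\le CM$ on the support of $\nabla\chi_1$. ∎

## 3. Proof of Theorem 1

Assume $M>0$. Let $J$ be the interval between $U_1$ and $U_2$. Applying (7) to $T_J(u)$ and then (8) gives $|t|^pK\le C|t|M^{p-1}$. Hence $|t|\le CM\Theta$.

Fix $x\in\Omega'$, say with $d=d(x)=|x-z|$ and $z\in\partial D_1$. Let $W$ be $p$-harmonic in $\Omega$ with boundary values $0$, $|t|$, $M$ on $\partial D_1$, $\partial D_2$, $\partial D$ respectively. By comparison,
$$|u-U_1|\le W\le|t|+Mw .$$
The gradient estimate and Harnack's inequality in $B(x,d)$ give $|\nabla u(x)|\le CW(x)/d$. It remains to prove
$$W(x)\le C\big(|t|S(x)+Mw(x)\big).$$

Put $r=r_0\delta(x)/(4\operatorname{diam}D)$, so that $r\le\min(r_0,\delta(x)/4)$. If $d\ge\kappa r$, then $S(x)\ge c$ by (5) and (6), and the claim follows.

If $d<\kappa r$, then $d_2(z)\ge\delta(x)-2d>r$. So (B) applies to $W$, $w$ and $g_1$ in $B(z,r)$. With $a=a_{\kappa r}(z)$ we get
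$$\frac{W(x)}{W(a)}\asymp\frac{w(x)}{w(a)}\asymp\frac{g_1(x)}{g_1(a)}\asymp S(x).\tag{9}$$
Since $W(a)\le|t|+Mw(a)$, the claim follows. ∎

## 4. Proof of Theorem 2(a)

The function $u-U_1$ need not have a sign, so (B) does not apply to it directly. The next lemma adapts an iteration of De Silva and Savin [DS].

**Lemma 6.** *There are $\sigma,\eta\in(0,1/2)$ with the following property. Let $z\in\partial D_1$ and $r\le r_0$. Let $f$ be continuous in $B(z,r)$, zero on $D_1$, and $p$-harmonic off $\overline{D_1}$. Suppose that, for some $m>0$,*
$$f\ge-\eta m\ \text{ in }B(z,r),\qquad f\ge m\ \text{ in }B(z,r)\cap\{d_1\ge\sigma r\}.\tag{10}$$
*Then (10) also holds with $(r,m)$ replaced by $(r/2,\eta m)$.*

*Proof.* Let $y\in B(z,r/2)$ with $d_1(y)\ge\sigma r/2$. Moving vertically by $C\sigma r$ takes $y$ into $\{d_1\ge\sigma r\}$. For small $\sigma$, this segment is covered by a Harnack chain in $B(z,r)\setminus\overline{D_1}$ whose length is independent of $\sigma$. Harnack's inequality for $f+\eta m$ gives $f(y)+\eta m\ge c_0m$, with $c_0\in(0,1)$ independent of $\sigma$ and $\eta$. Choose $\eta=c_0/2$. Then $f(y)\ge\eta m$.

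If $y\in B(z,r/2)$ and $f(y)<0$, then $d_1(y)<\sigma r$. Apply (H) to $f^-$ in the ball of radius $r/4$ about a point of $\partial D_1$ nearest to $y$. This gives $f^-(y)\le C\sigma^\beta\eta m$. Choose $\sigma$ so that $C\sigma^\beta\le\eta$. ∎

**Lemma 7.** *Let $\theta$ be small. Let $f\in X\cap C(\overline D)$ be $p$-harmonic in $\Omega$, with $f=0$ on $D_1$, $f=1$ on $D_2$, and $f\ge-Ng_1$ for some $N\ge0$. If $x\in\mathcal L$, $d(x)=d_1(x)$ and $N\gamma(x)\le\theta$, then*
$$|\nabla f(x)|\ge cS(x)/d(x).$$

*Proof.* Let $z\in\partial D_1$ be nearest to $x$, and put $\rho=d_2(z)\in[\delta(x)/2,\delta(x)]$. The function $\min(f,1)$ is a supersolution in $D\setminus\overline{D_1}$. It equals $1$ on a ball of radius $c\rho$ in $D_2\cap B(z,2\rho)$. By (5) and (6), it is at least $-C\theta$ in $B(z,C\rho)$.

Apply the weak Harnack inequality to $\min(f,1)+C\theta$ along the chains in (G). We obtain a constant $m>0$, independent of $\theta$, such that
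$$f+C\theta\ge2m\quad\text{in }B(z,\rho)\cap\{d_1\ge\sigma\rho/2\}.$$
If $C\theta\le\eta m$, then (10) holds with $r=\rho/2$ at every centre $z'\in\partial D_1\cap B(z,\rho/2)$.

Given $y\in B(z,\rho/4)\setminus\overline{D_1}$, take $z'$ nearest to $y$, and take $k$ with $2^{-k-1}r\le d_1(y)<2^{-k}r$. Iterating Lemma 6 gives $f(y)\ge\eta^km$. Thus $f>0$ in $B(z,\rho/4)\setminus\overline{D_1}$, and $f(a)\ge c$ at $a=a_{\kappa\rho/4}(z)$.

If $\theta<\kappa/8$, then $x\in B(z,\kappa\rho/4)$. By (B),
$$d(x)|\nabla f(x)|\ge cf(x)\ge cf(a)\frac{g_1(x)}{g_1(a)}\ge cS(x).\qquad∎$$

To prove Theorem 2(a), we may assume $d(x)=d_1(x)$ and $t\ne0$. By comparison, $f=(U_1-u)/t$ satisfies $f\ge-(M/|t|)g_1$. Lemma 7 gives the lower bound. The upper bound follows from (4), because $Mw\le Mg_1=M\gamma S\le\theta|t|S$ at $x$. ∎

## 5. Proof of Theorem 2(b) and (c)

### Part (b)

Put $v=u-u_0$, $Z=A(\nabla u)-A(\nabla u_0)$ and $\mu=(|\nabla u|+|\nabla u_0|)^{p-2}$. Recall the elementary inequalities
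$$Z\cdot\nabla v\asymp\mu|\nabla v|^2,\qquad |Z|\le C\mu|\nabla v| .$$
By (1) and (2), $\int Z\cdot\nabla\zeta=\mathcal F[\zeta]$ for all $\zeta\in X_0$. In particular,
$$I:=\int_D Z\cdot\nabla v=t\mathcal F,\qquad \mathcal F=\int_\Omega Z\cdot\nabla(\chi\psi).\tag{11}$$
So $t\mathcal F\ge0$. If $I=0$, then $u=u_0$ and $t=\mathcal F=0$. Assume $I>0$.

*Upper bound for $p\le2$.* Here $|Z|^{p/(p-1)}\le CZ\cdot\nabla v$. By (11) and Hölder's inequality, $|\mathcal F|\le CI^{(p-1)/p}K^{1/p}$. Hence $|\mathcal F|\le C\tau^{p-1}$.

*Upper bound for $p>2$.* By (11), $\mathcal F^2\le CI\int_{\Omega\cap D'}\mu\,\delta^{-2}$. So $|\mathcal F|\le C\tau$ follows once we show
$$\int_{\Omega\cap D'}|\nabla f|^{p-2}\delta^{-2}\le C/\Theta\qquad(f=u,u_0).\tag{12}$$
Put $F=\big|f-f|_{D_1}\big|$ and $s_k=2^k\Theta$. Split $\Omega\cap D'$ into $E_0=\{F<s_0\}$ and $E_k=\{s_{k-1}\le F<s_k\}$ for $k\ge1$. Then
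$$\int_{E_k}|\nabla f|^p\le Cs_k,\qquad\int_{E_k}\delta^{-p}\le Cs_k^{1-p}.$$
The first bound follows from (8). The second follows from the definition of $\Theta$ when $k=0$. For $k\ge1$, apply the first inequality in (7) to $\min(F,s_{k-1})$ and use (8). By Hölder's inequality, $E_k$ contributes at most $C/s_k$ to the integral in (12). Summing over $k$ proves (12).

*Lower bound for $p\ge2$.* By (7), $I\ge c\int|\nabla v|^p\ge c|t|^pK$. Hence $|\mathcal F|\ge c\tau^{p-1}$.

*Lower bound for $p<2$.* We first show that $|v|\le|t|$. Suppose both constants $v|_{D_i}$ were positive. Then $\zeta=\min(v^+,v|_{D_1},v|_{D_2})$ lies in $X_0$ and has $[\zeta]=0$. So $\int Z\cdot\nabla\zeta=0$, which forces $\zeta=0$, a contradiction. In the same way, they are not both negative. Their difference is $t$, so both lie in $[-|t|,|t|]$. Comparison gives $|v|\le|t|$ in $D$.

Let $s\ge|t|$ and $E=D'\cap\{|u_0-U_0|<s\}$. On $E$ we have $|u-U_0|<2s$, so (8) gives $\int_E(|\nabla u|+|\nabla u_0|)^p\le Cs$. Apply (7) to $v\,(1-|u_0-U_0|/s)^+$, and then Hölder's inequality:
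$$|t|^pK\le C\int_E|\nabla v|^p+C|t|^ps^{1-p}\le CI^{p/2}s^{1-p/2}+C|t|^ps^{1-p}.$$
Choose $s=C_1\Theta$, with $C_1$ so large that $s\ge|t|$ and the last term is absorbed on the left. Then $I\ge ct^2/\Theta$, that is, $|\mathcal F|\ge c\tau$. ∎

### Part (c)

Here $M\asymp1$, so by (b) and (4) it suffices to prove $\mathcal F\ge c$. Exchanging the inclusions and replacing $\ell$ by $-\ell$ preserves $\mathcal F$. So we may assume $U_0\ge0$.

*Step 1: removing one inclusion.* Let $V$ be $p$-harmonic in $D\setminus\overline{D_2}$, with $V=0$ on $D_2$ and $V=\ell$ on $\partial D$. By comparison $V\ge\ell$, so $V\ge0$ on $D_1$. A second comparison gives $f:=V-(u_0-U_0)\ge0$ in $\Omega$.

Put $\zeta=\chi(1-\psi)$. For $s>0$, the function $\zeta\min(f/s,1)$ lies in $W^{1,p}_0(\Omega)$. Testing the equations for $V$ and $u_0$ with it, and using the monotonicity of $A$, we get
$$\int_\Omega\min(f/s,1)\,\big(A(\nabla V)-A(\nabla u_0)\big)\cdot\nabla\zeta\le0 .$$
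Let $s\to0$, noting that $\nabla V=\nabla u_0$ a.e. on $\{f=0\}$. Since $[\zeta]=-1$, (2) gives
$$\mathcal F\ge\int_D A(\nabla V)\cdot\nabla\zeta=\int_D\big(A(\nabla V)-A(\nabla\ell)\big)\cdot\nabla\zeta=:Q .$$
The number $Q$ is the same for every $\zeta\in W_0^{1,p}(D)$ equal to $1$ on $D_2$.

*Step 2: $Q\ge c$.* The function $h=V-\ell\ge0$ solves a linear divergence-form equation in $D\setminus\overline{D_2}$, with coefficient matrix
$$\int_0^1DA(\nabla\ell+s\nabla h)\,ds .\tag{13}$$
Since $|\nabla\ell|=1$, its eigenvalues are comparable to $(1+|\nabla h|)^{p-2}$. By (I), the equation is uniformly elliptic at any fixed distance from the boundary.

The set $D_2$ contains a ball of radius $c$, so some $z\in\partial D_2$ has $\ell(z)\le-c$. By (H) applied to $V^\pm$, we have $h(a_s(z))\ge c/2$ for a small fixed $s$. Moser's Harnack inequality and (G) then give $h\ge c_1$ on $\{x\in D: r_0\le\operatorname{dist}(x,\partial D)\le2r_0\}$.

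Take $\zeta=\min(h/c_1,1)$ in $\mathcal C$ and $\zeta=1$ in $D\setminus\mathcal C$. Where $\nabla\zeta\ne0$ we have $\nabla V=\nabla\ell+c_1\nabla\zeta$. Hence
$$Q\ge c\int_D(1+|\nabla\zeta|)^{p-2}|\nabla\zeta|^2\ge c\int_D\frac{|\nabla\zeta|^2}{1+|\nabla\zeta|}.$$
Poincaré's inequality gives $\int_D|\nabla\zeta|\ge c$. By Jensen's inequality, $Q\ge c$. ∎

## 6. Proof of Theorem 2(d)

Let $p=2$. The upper bounds follow from Theorem 1. We prove the lower bounds by duality and unique continuation.

*Step 1: duality.* As in [BLY], let $v_i$ be harmonic in $\Omega$, equal to $1$ on $D_i$, and equal to $0$ on the other inclusion and on $\partial D$. Then $w=1-v_1-v_2$. The matrix $m_{ij}=\int\nabla v_i\cdot\nabla v_j$ is positive definite, and
$$|m_{ij}|\le CK,\qquad |m_{1j}+m_{2j}|=\Big|\int\nabla\chi\cdot\nabla v_j\Big|\le C.\tag{14}$$
The first bound is Dirichlet's principle with the competitors $\chi\psi$ and $\chi(1-\psi)$. The second uses $v_1+v_2-\chi\in H^1_0(\Omega)$ and (I).

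Put $\Phi=(1-\chi)\varphi$, and let $G$ be the Green function of $\Omega$. For $x\in\Omega'$,
$$u(x)=\sum_iU_iv_i(x)-\int\nabla_yG(x,y)\cdot\nabla\Phi(y)\,dy,\qquad\sum_im_{ij}U_i=-\int\nabla v_j\cdot\nabla\Phi .$$
Fix $x\in\mathcal L$, say with $d(x)=d_1(x)$, and a unit vector $e$. Define $b=(b_1,b_2)$ by $\sum_jm_{ij}b_j=\partial_ev_i(x)$. Then
$$\partial_eu(x)=-\int_{\mathcal C}\nabla H\cdot\nabla\Phi,\qquad H=e\cdot\nabla_xG(x,\cdot)+b_1v_1+b_2v_2.\tag{15}$$

Write $|b|=\max_i|b_i|$. By (14), $|\partial_ev_2(x)|\le CK|b|$ and $|\partial_ew(x)|\le C|b|$. Lemma 7 with $N=0$ gives $|\nabla v_2(x)|\ge cS(x)/d(x)$, and (B) gives $|\nabla w(x)|\ge cw(x)/d(x)$. So we can choose $e$, parallel to one of these two gradients, such that
$$|b|\ge c\,\frac{\Theta S(x)+w(x)}{d(x)}.\tag{16}$$
It remains to prove
$$\sup_{\|\varphi\|_{C^2}\le1}\Big|\int_{\mathcal C}\nabla H\cdot\nabla\Phi\Big|\ge c|b|.\tag{17}$$

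*Step 2: each inclusion can be reached while avoiding the other.* Fix $y_0\in D$ at distance $r_0$ from $\partial D$. By (G), some path joins $y_0$ to the centre of a ball of radius $c$ in $D_2$ and stays at distance at least $\rho$ from $D_1\cup\partial D$. Here $\rho\in(0,r_0]$ is a fixed constant.

Stop this path at the first point $y_2$ where $d_2=\kappa\rho/8$. Let $z_2\in\partial D_2$ be nearest to $y_2$. For $0<s\le\kappa\rho/8$, continue along the segment $[y_2,z_2]$ to the point $y_{2,s}$ where $d_2=s$. The resulting path stays at distance at least $s$ from $\partial\Omega$.

Do the same for $D_1$, and let $T_s$ be the $s/2$-neighbourhood of the two paths. We have $\delta\ge\rho/2$ on $T_s$, on $\mathcal C$, and on each $B(z_i,\rho/4)$. Each of these balls misses the other inclusion. If $\theta\le\rho/20$, then $x$ is at distance at least $\rho/5$ from all these sets.

*Step 3: bounds for $H$.* Let $y\in T_s$. On $\partial B(y,s/4)$ we have $G(\cdot,y)\le C(s)$, and $w\ge c(s)$ by Harnack's inequality. The maximum principle gives $G(x,y)\le C(s)w(x)$.

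The same argument applies when $\operatorname{dist}(y,\partial D)=2r_0$. The maximum principle in $y$ then gives $G(x,\cdot)\le Cw(x)$ in $\mathcal C$. By (B) and (H),
$$G(x,y_{i,s})\le C\,G(x,y_i)\frac{g_i(y_{i,s})}{g_i(y_i)}\le Cs^\beta w(x).$$
At all these points $y$, we have $|\nabla_xG(x,y)|\le CG(x,y)/d(x)$. Using (16), and (H) for $v_j$ and $1-v_j$ at $z_i$, we obtain
$$|H|\le C|b|\ \text{ in }\mathcal C,\qquad|H|\le C(s)|b|\ \text{ in }T_s,\qquad|H(y_{i,s})-b_i|\le Cs^\beta|b|.\tag{18}$$

*Step 4: unique continuation.* Choose $i$ with $|b_i|=|b|$, and fix $s$ with $Cs^\beta\le1/2$. Then $|H(y_{i,s})|\ge|b|/2$. Apply the three-ball inequality for harmonic functions along a chain of boundedly many balls in $T_s$. This gives
$$\sup_{B(y_0,r_0/2)}|H|\ge c|b|.\tag{19}$$

Suppose (17) fails along a sequence of admissible pairs and points. The functions $H/|b|$ are harmonic and uniformly bounded in the fixed set $\mathcal C$, and vanish on $\partial D$. By Caccioppoli's inequality, a subsequence converges locally uniformly in $\mathcal C$ and weakly in $H^1$ up to $\partial D$. The limit $H_\infty$ satisfies
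$$\int_{\mathcal C}\nabla H_\infty\cdot\nabla\big((1-\chi)\varphi\big)=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n).$$
So its extension by zero is harmonic across $\partial D$. By analyticity $H_\infty=0$ in $\mathcal C$, contradicting (19). This proves (17).

Finally, define $b$ instead by $(m_{ij})b=(1,-1)^T$, and put $H=b_1v_1+b_2v_2$. Then $t=-\int\nabla H\cdot\nabla\Phi$, and $|b|\ge c/K$ by (14). The bounds (18) hold for this $H$ as well. So Step 4 gives $\sup_\varphi|t|\ge c\Theta$. ∎

## 7. Proof of Theorem 3

Normalize $M=1$.

### Geometry of the gap and decay of $w$

Take any sequence of $C^{1,\omega}$ pairs and points $x_k\in\Omega$ with $\delta_k=\delta(x_k)\to0$. Rescale by $y=(x-x_k)/\delta_k$. Along a subsequence, the inclusions converge locally in $C^1$ to two disjoint half-spaces, whose boundaries must be parallel. So $\Omega$ converges to a slab $\Sigma$ of width one.

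Let $\nu_\infty$ be the unit normal of $\Sigma$ pointing from $D_2$ to $D_1$. For each fixed $\Lambda$, uniformly on $\Omega\cap B(x_k,\Lambda\delta_k)$,
$$\delta/\delta_k\to1,\qquad\nu\to\nu_\infty,\qquad\delta_k\nabla\psi\to\nu_\infty.\tag{20}$$

We claim that for every $m>0$,
$$w\le C_m\delta^m\quad\text{in }\Omega.\tag{21}$$
Let $P(s)$ be the supremum of $w$ over $\Omega\cap\{\delta\le s\}$, or $0$ if this set is empty. By (20), for each $\Lambda$ there is $s_\Lambda>0$ such that $\delta\le2\delta(x)$ on $\Omega\cap B(x,2\Lambda\delta(x))$ whenever $x\in\Omega$ and $\delta(x)\le s_\Lambda$.

Apply (H) to the subsolution $w$ in the ball of radius $\Lambda\delta(x)$ about a boundary point nearest to $x$. This gives $P(s)\le C\Lambda^{-\beta}P(2s)$ for all small $s$. Choose $\Lambda$ with $C\Lambda^{-\beta}\le2^{-m}$ and iterate. This proves (21).

### Part (a)

In $\{0<d_i<c\}$ there is a regularized distance $\varrho$ [L1] with
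$$\varrho\asymp d_i,\qquad|\nabla\varrho|\asymp1,\qquad|D^2\varrho|\le C\omega(\varrho)/\varrho .$$
Define $F_\pm(0)=0$ and $F_\pm'(s)=\exp\big(\pm N\int_0^s\omega(r)\,dr/r\big)$. Then $\Delta_pF_\pm(\varrho)$ is a positive multiple of
$$\pm(p-1)N|\nabla\varrho|^2\,\frac{\omega(\varrho)}{\varrho}+O(|D^2\varrho|).$$
For large $N$, therefore, $F_+(\varrho)$ is a subsolution and $F_-(\varrho)$ is a supersolution. By the Dini condition both are comparable to $d_i$. Comparison gives $g_i\asymp d_i$ in $D$, and so $S\asymp d/\delta$.

By (21), together with (9) when $d<\kappa r$, we have $w/d\le C\delta^q$ in $\Omega'$. Theorem 1 now gives the pointwise bound.

Next, $\delta\ge\max(\varepsilon,d_1)$ and $|\Omega\cap\{d_1<s\}|\le Cs$. Hence $K\le C\varepsilon^{1-p}$, that is, $\Theta/\varepsilon\ge c$. This gives the $L^\infty$ upper bound. The lower bound follows from the mean value theorem on a shortest segment between the inclusions.

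### Part (b)

Take a sequence as above, with arbitrary normalized data. Put
$$N_k=|t|+\delta_k^{q+1},\qquad f_k(y)=\frac{u(x_k+\delta_ky)-U_2}{N_k}.$$
We may assume $t/N_k\to b$. By comparison, $|u-U_2|\le|t|+w$. So (20) and (21) give $\limsup_k\sup_{B(0,\Lambda)}|f_k|\le C$, with $C$ independent of $\Lambda$.

By (H) and (I), a subsequence converges locally uniformly to a bounded function $f$. This function is $p$-harmonic in $\Sigma$, and equals $0$ and $b$ on the two half-spaces. By (H) and (I) again, it is uniformly continuous.

Let $l$ be the affine function with the same values on $\partial\Sigma$. We claim that $f=l$ in $\Sigma$. Otherwise, a limit $\tilde f$ of translates of $f$ along the slab would make $\tilde f-l$ attain a nonzero interior extremum. This contradicts the strong maximum principle. If $b=0$, apply that principle to $\tilde f$ itself. If $b\ne0$, apply it to the locally uniformly elliptic linear equation for $\tilde f-l$, as in (13).

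Hence $\nabla f_k\to b\nu_\infty$ locally uniformly in $\Sigma$. If $d(x_k)\ge\sigma\delta_k$, then $0\in\Sigma$, so $\nabla f_k(0)\to b\nu_\infty$. If $\omega$ is Hölder, the boundary $C^{1,\alpha'}$ estimate [L2] gives the same conclusion without this restriction. Since the sequence was arbitrary, (b) follows.

### Part (c)

Take $q=1/(p-1)$ in the preceding argument. By (H), the gradients $\nabla f_k$ are bounded in $L^p$ on bounded sets. So $A(\nabla f_k)-A(b\nu_\infty)\to0$ in $L^1$ on bounded parts of the rescaled $\Omega$. Moreover,
$$N_k^{p-1}\delta_k^{-p}\le C(|t|^{p-1}\delta_k^{-p}+1).$$
Scale back and use (20). Uniformly for $x\in\Omega$ as $\delta(x)\to0$, we get
$$\int_{\Omega\cap B(x,\delta(x))}\big|A(\nabla u)\cdot\nabla\psi-|t|^{p-2}t\,\delta^{-p}\big|\le o(1)\int_{\Omega\cap B(x,\delta(x)/5)}\big(|t|^{p-1}\delta^{-p}+1\big).$$
The same argument applies to $u_0$, with $t$ replaced by $0$.

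By Vitali's covering lemma, $\Omega\cap\{\delta<r\}$ is covered by balls $B(x_j,\delta(x_j))$ centred in this set, with the balls $B(x_j,\delta(x_j)/5)$ disjoint. Sum over $j$ and use $|t|^{p-1}K\le C$. With $Z$ as in Section 5, this gives
$$\int_{\Omega\cap\{\delta<r\}}\big|Z\cdot\nabla\psi-|t|^{p-2}t\,\delta^{-p}\big|\le\eta(r),$$
where $\eta(r)\to0$ as $r\to0$, uniformly over all pairs and data. For $r<r_0$, (11) then yields
$$\big|\mathcal F-K|t|^{p-2}t\big|\le\eta(r)+Cr^{-1}\|Z\|_{L^1(D')}+Cr^{-p}|t|^{p-1}.$$

By Theorems 1 and 2(b), $|t|\le C\Theta$ and $I=t\mathcal F\le C\Theta$. If $p\le2$, then $\|Z\|_{L^1(D')}\le CI^{(p-1)/p}$. If $p>2$, then (8) gives
$$\|Z\|_{L^1(D')}\le CI^{1/2}\Big(\int_{D'}\mu\Big)^{1/2}\le CI^{1/2}.$$
Let $K\to\infty$, so that $\Theta\to0$, and then let $r\to0$. ∎

## References

- **[AKL]** H. Ammari, H. Kang, M. Lim, *Gradient estimates for solutions to the conductivity problem*, Math. Ann. 332 (2005).
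- **[ARRV]** G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009).
- **[BLY]** E. S. Bao, Y. Y. Li, B. Yin, *Gradient estimates for the perfect conductivity problem*, Arch. Ration. Mech. Anal. 193 (2009).
- **[CLX]** Y. Chen, H. Li, L. Xu, *The optimal gradient estimates for perfect conductivity problem with $C^{1,\alpha}$ inclusions*, arXiv:1912.05095.
- **[CS]** G. Ciraolo, A. Sciammetta, *Stress concentration for closely located inclusions in nonlinear perfect conductivity problems*, J. Differential Equations 266 (2019).
- **[DS]** D. De Silva, O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020).
- **[DX]** H. Dong, L. Xu, *Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions*, arXiv:2601.09435.
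- **[DY]** H. Dong, Z. Yang, *Recent developments on elliptic equations from composites*, arXiv:2604.03584.
- **[DYZ]** H. Dong, Z. Yang, H. Zhu, *Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian*, Math. Ann. 390 (2024).
- **[GN]** Y. Gorb, A. Novikov, *Blow-up of solutions to a $p$-Laplace equation*, Multiscale Model. Simul. 10 (2012).
- **[HKM]** J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford, 1993.
- **[HZ]** X. Hao, Z. Zhao, *The asymptotics for the perfect conductivity problem with stiff $C^{1,\alpha}$-inclusions*, J. Math. Anal. Appl. 501 (2021).
- **[KY]** H. Kang, K. Yun, *Optimal estimates of the field enhancement in presence of a bow-tie structure of perfectly conducting inclusions in two dimensions*, arXiv:1707.00098.
- **[L1]** G. Lieberman, *Regularized distance and its applications*, Pacific J. Math. 117 (1985).
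- **[L2]** G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).
- **[LN1]** J. Lewis, K. Nyström, *Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains*, Ann. Sci. École Norm. Sup. 40 (2007).
- **[LN2]** J. Lewis, K. Nyström, *Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains*, Ann. of Math. 172 (2010).
- **[Y]** K. Yun, *Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape*, SIAM J. Appl. Math. 67 (2007).
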